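\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On short proofs for optimal quantization in\\ sequential decentralized detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In sequential decentralized detection, quantization rules are chosen together with a test that sees only their outputs. Nguyen, Wainwright and Jordan proved two theorems about this problem in the limit of small sampling cost: stationary rules can be suboptimal, and among deterministic blockwise stationary designs there is an optimal one made of likelihood ratio threshold rules. We give short, self-contained proofs of both. The original proof of the threshold theorem depends on a long quasiconcavity calculation. We replace that calculation, and the case analysis around it, by one local lemma about moving mass between two quantizer cells. The new proof also covers randomized quantizers with any finite output alphabet, as those authors conjectured.
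\end{abstract}

\noindent{\bf Keywords:} decentralized detection; Kullback-Leibler divergence; likelihood ratio; quantizer design; sequential detection.

\section{Introduction}

In a binary detection problem, the law of i.i.d.\ observations $X_1,X_2,\ldots$ depends on an unknown hypothesis $H\in\{0,1\}$. The problem is \emph{decentralized} if the decision-maker receives only quantized messages $U_n=\phi_n(X_n)$, and \emph{sequential} if it also decides when to stop, at a cost $c$ per sample. Veeravalli et al.~\cite{VBP} classified such problems by the information available to the sensors. We consider their Case~A, in which the sensors have no memory and receive no feedback. For systems in which the quantizers adapt to past messages, see~\cite{Mei,WM,FSP}.

Nguyen et al.~\cite{NWJ} analyzed Case~A as $c\to0$. In this limit a periodic design is judged by the coefficient $G=\pi^0/D^0+\pi^1/D^1$, formed from the priors and the two Kullback-Leibler (KL) divergences of the messages. Their Theorem~3 shows that stationary designs can be suboptimal, contrary to a conjecture in~\cite{VBP}. Their Theorem~9 shows that among deterministic designs of a given period, $G$ is minimized by likelihood ratio threshold rules.

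The second theorem is much the harder. Each divergence separately is maximized by a threshold rule~\cite{Tsi}, but this does not determine the minimizer of $G$. The proof in~\cite{NWJ}, the only one we know, uses two lemmas on regrouping cells, a quasiconcavity lemma, and a further case analysis. The quasiconcavity lemma is proved by expanding a Hessian form and applying refined bounds on the logarithmic mean. This leads to an algebraic inequality in two variables, whose verification is omitted there.

The main contribution of this paper is a direct proof of the threshold theorem. We take an optimal design and move a little mass from one cell to another. The first derivative of $G$ identifies a threshold, and the second derivative shows that no mass can lie on it. The inequality needed for the second derivative is \emph{affine} in the threshold, so it has to be checked only at two endpoints. The endpoints are symmetric, and Jensen's inequality settles them. This argument does not distinguish between deterministic and randomized quantizers, so it also proves the conjecture of~\cite{NWJ} that the theorem holds for randomized quantizers with more than two outputs.

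We also prove the suboptimality theorem, together with the cost formula behind it. Here the gain is more modest: we keep the constructions of~\cite{NWJ}, but convexity takes the place of their explicit computation of intervals of priors. Part~(b) of that theorem needs a nondegeneracy condition, which its original proof uses tacitly. We state the condition and show that the claim can fail without it. No result of~\cite{NWJ} is used in our proofs.

Section~\ref{SecBack} fixes notation, and Section~\ref{SecCost} derives the cost formula. Section~\ref{SecSub} treats suboptimality and Section~\ref{SecThr} threshold rules. Section~\ref{SecDisc} contains a discussion, and the Appendix proves the local lemma.

\section{Background}
\label{SecBack}

Let $\Prob_0$ and $\Prob_1$ be the laws of an observation under the two hypotheses. They are distinct and mutually absolutely continuous, with likelihood ratio $\Lambda=d\Prob_1/d\Prob_0$. The priors $\pi^0,\pi^1$ are positive.

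A \emph{quantizer} with $K\ge2$ outputs sends $x$ to the output $u$ with probability $\phi(u|x)$. It is \emph{deterministic} if these probabilities are $0$ or $1$. Any randomization is independent across samples and hidden from the decision-maker. The \emph{cell} $u$ has masses
\[
p_u=\E_0[\phi(u|X)],\qquad q_u=\E_0[\Lambda\,\phi(u|X)]
\]
under the two hypotheses. These vanish together, in which case the cell is \emph{empty}. Otherwise $q_u/p_u$ is the \emph{ratio} of the cell. Summing over nonempty cells, set
\[
D^0_\phi=\sum_u p_u\log\frac{p_u}{q_u},\qquad
D^1_\phi=\sum_u q_u\log\frac{q_u}{p_u}.
\]
The quantizer is \emph{informative} if one, and hence both, of these is positive.

A \emph{blockwise stationary design} $\phi=(\phi_1,\ldots,\phi_T)$ applies $T$ quantizers cyclically, and is \emph{stationary} if they coincide. For a design, $D^i_\phi$ denotes the average of $D^i_{\phi_1},\ldots,D^i_{\phi_T}$. Following~\cite{NWJ}, we call
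\[
G_\phi=\frac{\pi^0}{D^0_\phi}+\frac{\pi^1}{D^1_\phi}\in(0,\infty]
\]
its \emph{sequential cost coefficient}. A test consists of a stopping time $N$ for the messages and a decision $\gamma\in\{0,1\}$ based on $U_1,\ldots,U_N$. Let $J^*_\phi$ be the infimum over tests of the cost $c\,\E N+\Prob(\gamma\ne H)$.

\section{Cost of blockwise stationary designs}
\label{SecCost}

The following formula and its method of proof go back to Wald~\cite{Wald} and Chernoff~\cite{Chernoff}; see also~\cite{NWJ,WM}.

\begin{lemma}
\label{LemCost}
For a fixed design with $G_\phi<\infty$, as $c\to0$,
\[
J^*_\phi=G_\phi\,c\log c^{-1}+O(c\log\log c^{-1}).
\]
\end{lemma}

\begin{proof}
Put $\lambda=\log c^{-1}$, and let $S_n$ be the log likelihood ratio of $U_1,\ldots,U_n$. Its increments are bounded and, under each hypothesis, independent. By periodicity, $\E_1S_n=nD^1_\phi+O(1)$. Optional stopping therefore gives
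\begin{equation}
\label{EqWald}
\E_1S_N=D^1_\phi\,\E_1N+O(1),
\end{equation}
uniformly over stopping times of finite mean.

For the upper bound, stop when $|S_n|\ge\lambda$ and decide by the sign of $S_n$. Applying~\eqref{EqWald} to $\min(N,n)$ and letting $n\to\infty$ gives $\E_1N\le\lambda/D^1_\phi+O(1)$, and symmetrically $\E_0N\le\lambda/D^0_\phi+O(1)$. Also $\Prob_0(\gamma=1)=\E_1[e^{-S_N}\gamma]\le c$, and likewise for the other error. The cost is thus at most $G_\phi c\lambda+O(c)$.

Any test that does at least as well has finite mean sample sizes and error probabilities $O(c\lambda)$. By Jensen's inequality,
\[
\lambda\,\Prob_1(\gamma=1)-\E_1S_N
\le\log\E_1e^{\lambda\gamma-S_N}
=\log\E_0e^{\lambda\gamma}
\le\log\bigl(1+\Prob_0(\gamma=1)/c\bigr)=O(\log\lambda).
\]
With~\eqref{EqWald}, this gives $\E_1N\ge\lambda/D^1_\phi-O(\log\lambda)$. The symmetric bound on $\E_0N$ completes the proof.
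\end{proof}

Accordingly, a design is called \emph{asymptotically optimal} in a class if it minimizes $G_\phi$ over that class.

\section{Stationary designs can be suboptimal}
\label{SecSub}

Alternating between two quantizers averages their divergences, and $G$ is a strictly convex function of the pair $(D^0,D^1)$. This gives the first theorem of Nguyen et al.~\cite[Theorem~3]{NWJ}.

\begin{theorem}
\label{ThmSub}
Let $\Phi$ be a finite set of informative quantizers.

(a) Suppose that no member of $\Phi$ maximizes both $D^0$ and $D^1$ over $\Phi$. Then there are two members of $\Phi$ and a nonempty open interval of priors on which alternating between the two has a smaller coefficient than every stationary design from $\Phi$. For each such prior, it also has smaller optimal cost for all sufficiently small $c$.

(b) Let $\phi=\sum_iw_i\phi_i$ be a mixture of members of $\Phi$ with positive weights. Suppose that some output has different ratios under two of the $\phi_i$. Then a nonstationary periodic design made from the $\phi_i$ has a smaller coefficient than $\phi$ for every prior.
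\end{theorem}

\begin{proof}
(a) Each $G_\phi$ is an affine function of $\pi^1\in[0,1]$. If one of them were least on the whole interval, its values at the endpoints would show that $\phi$ maximizes both divergences. Hence $\min_{\phi\in\Phi}G_\phi$ has a corner at an interior prior. At that prior, two quantizers with different pairs $(D^0,D^1)$ both attain the minimum. Alternating between them produces the midpoint of these pairs, and so a strictly smaller coefficient, by strict convexity of $(x,y)\mapsto\pi^0/x+\pi^1/y$. The strict inequality persists for nearby priors, and Lemma~\ref{LemCost} transfers it to the costs.

(b) Apply the log-sum inequality to each output. It is strict when the ratios differ, so $D^j_\phi<\sum_iw_iD^j_{\phi_i}$ for $j=0,1$. Both inequalities remain true when the weights on the right are replaced by nearby positive rationals $n_i/T$ summing to one. Now use $\phi_i$ exactly $n_i$ times in each block of length $T$.
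\end{proof}

\noindent{\bf Remark:} In~\cite{NWJ}, part~(b) is asserted for every nondeterministic mixture, by appeal to strict convexity of the KL divergence. Our condition is exactly the condition for that convexity inequality to be strict, and it cannot simply be dropped. Let $X\in\{0,1\}$, and mix the quantizers $x\mapsto x$ and $x\mapsto2x$. The output determines $X$, so no design has a smaller coefficient.

\section{Threshold rules for blockwise stationary designs}
\label{SecThr}

We now fix $K$, the period $T$ and the priors, and minimize $G$ over all designs.

\begin{definition}
A quantizer is a \emph{likelihood ratio threshold rule} if there are distinct outputs $u_1,\ldots,u_n$ and thresholds $0=\tau_0<\tau_1<\cdots<\tau_n=\infty$ such that, almost surely, the output is $u_j$ whenever $\tau_{j-1}<\Lambda(X)\le\tau_j$.
\end{definition}

Such a rule is deterministic. It also meets the definition in~\cite{NWJ}, since unused outputs can be assigned to intervals of the negative axis.

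Consider two nonempty cells of one quantizer in a design, with masses $(p_1,q_1)$ and $(p_2,q_2)$ and ratios
\[
r=q_1/p_1\;<\;s=q_2/p_2 .
\]
For $t>0$ and real $\eps$ near zero, let $G_t(\eps)$ be the value of the coefficient when these masses are replaced by
\begin{equation}
\label{EqMove}
(p_1-\eps,\;q_1-\eps t)\qquad\text{and}\qquad(p_2+\eps,\;q_2+\eps t).
\end{equation}
Thus $\eps>0$ moves mass of ratio $t$ to the upper cell, and $\eps<0$ moves it to the lower cell. The next lemma says that one of these moves always helps.

\begin{lemma}
\label{LemMove}
There is $\tau\in(r,s)$ with the following properties. If $t\ge\tau$, then $G_t(\eps)<G_t(0)$ for all sufficiently small $\eps>0$. If $t\le\tau$, the same holds for all $\eps<0$ sufficiently close to zero.
\end{lemma}

The proof is in the Appendix. Locating thresholds by a first-order condition is the classical method of Lloyd and Max~\cite{Lloyd,Max}, which Poor and Thomas~\cite{PT} applied to divergences. The substance of the lemma is the case $t=\tau$.

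\begin{theorem}
\label{ThmThr}
Suppose that $D(\Prob_0\|\Prob_1)$ and $D(\Prob_1\|\Prob_0)$ are finite. Among all designs of period $T$ with $K$ outputs, randomized or not, there is an asymptotically optimal one consisting of likelihood ratio threshold rules. In fact, every asymptotically optimal design takes this form once cells of equal ratio are merged within each quantizer.
\end{theorem}

\begin{proof}
We first check that a minimizer exists. The designs form a weak-$*$ compact subset of $L^\infty(\Prob_0)^{KT}$, on which the masses $p_u,q_u$ are continuous (cf.~\cite{Tsi}). With $h(z)=z-1-\log z$, a quantizer has $D^0_\phi=\sum_up_uh(q_u/p_u)$. Each term is continuous where $p_u>0$. By Jensen's inequality it lies between $0$ and $\E_0[\phi(u|X)h(\Lambda)]$, which tends to zero with $p_u$ because $\E_0h(\Lambda)=D(\Prob_0\|\Prob_1)<\infty$. So $D^0$ is continuous, and by symmetry so is $D^1$. Hence $G$ attains its minimum. Every quantizer in a minimizer is informative, since otherwise replacing it by $\ind[\Lambda>1]$ would increase both divergences.

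Now take any quantizer in a minimizer. Merge its cells of equal ratio, which changes neither divergence, and number the nonempty cells so that their ratios are $r_1<\cdots<r_n$. Lemma~\ref{LemMove}, applied to cells $j$ and $j+1$, gives a threshold $\tau_j\in(r_j,r_{j+1})$.

Suppose that cell $j$ has positive mass on $\{\Lambda\ge\tau_j\}$. On that event, change the output $j$ to $j+1$ with a small probability. This is a move~\eqref{EqMove} with $\eps>0$, in which $t$ is the average of $\Lambda$ over the mass moved. Thus $t\ge\tau_j$ and $G$ decreases, a contradiction. In the same way, cell $j+1$ has no mass on $\{\Lambda\le\tau_j\}$.

With $\tau_0=0$ and $\tau_n=\infty$, the output $j$ therefore occurs, almost surely, only when $\tau_{j-1}<\Lambda<\tau_j$. These intervals are disjoint, so the quantizer is a likelihood ratio threshold rule.
\end{proof}

\noindent{\bf Remarks:}
\begin{enumerate}
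\item The optimal design just found is deterministic, so it is also optimal among deterministic designs. This is Theorem~9 of~\cite{NWJ}. The randomized case is their Corollary~8 when $K=2$, and their conjecture when $K>2$.

\item Our finiteness hypothesis follows from the assumption in~\cite{NWJ} that the variances of the quantized log likelihood ratios are bounded uniformly over the class of quantizers. To see this, take the quantizer $\ind[\Lambda<e^{-y}]$ with $y>0$, and let $p=\Prob_0(\Lambda<e^{-y})$. If $p>0$, its two log ratios differ by at least $y$, so $p(1-p)y^2$ is bounded. Hence $p=O(y^{-2})$ as $y\to\infty$, which gives $D(\Prob_0\|\Prob_1)<\infty$. The other divergence is treated symmetrically.

\item For several conditionally independent sensors, the divergences add. The other quantizers enter Lemma~\ref{LemMove} only as nonnegative constants in the two denominators of $G$, so the same proof gives threshold rules at every sensor.
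\end{enumerate}

\section{Discussion}
\label{SecDisc}

Nguyen et al.\ proposed to reach their conjecture by proving that $G$ is quasiconcave in the output distributions for larger alphabets. This is false for $K\ge4$. Take two binary quantizers with different divergence pairs and a prior at which their coefficients agree, as in the proof of Theorem~\ref{ThmSub}(a). Give them disjoint output labels. Their equal mixture then has the averaged divergences, and so a smaller coefficient than either. Our proof is unaffected because it changes only two cells at a time.

Lemma~\ref{LemMove} uses the particular form of the two KL divergences. It would be interesting to know for which other pairs of divergences it holds.

\appendix
\section*{Appendix: Proof of Lemma~\ref{LemMove}}

As in the proof of~\cite[Lemma~7]{NWJ}, we examine the second derivative of $G$ in a direction where the first vanishes. The estimates are different.

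Let $A(\eps)$ and $B(\eps)$ be the values of $TD^0$ and $TD^1$ after the move~\eqref{EqMove}, so that $G_t=T\pi^0/A+T\pi^1/B$. From now on, $A$, $B$ and all derivatives are evaluated at $\eps=0$. Put
\[
\ell=\log\frac sr,\qquad L=\frac{s-r}{\ell},\qquad w(z)=\frac z{q_1}+\frac1{p_2}.
\]
We use the standard bounds $\sqrt{rs}<L<(r+s)/2$ on the logarithmic mean~\cite{Carlson}.

\paragraph{The threshold.}
Direct differentiation gives
\begin{align*}
a(t)&:=A'=t\Bigl(\frac1r-\frac1s\Bigr)-\ell=\int_r^s\frac{t-z}{z^2}\,dz,
& A''&=\frac{(t-r)^2}{rq_1}+\frac{(s-t)^2}{sq_2},\\
b(t)&:=-B'=s-r-t\ell=\int_r^s\frac{z-t}{z}\,dz,
& B''&=\frac{(t-r)^2}{q_1}+\frac{(s-t)^2}{q_2}.
\end{align*}
The affine function $a$ increases and vanishes at $t_0=rs/L$. The affine function $b$ decreases and vanishes at $L$. (Thus $L$ is the threshold for $D^1$ alone, as in~\cite[Theorem~3.1]{SR}.) Moreover $r<t_0<L<s$. It follows that
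\[
G_t'=-\frac{T\pi^0}{A^2}\,a(t)+\frac{T\pi^1}{B^2}\,b(t)
\]
is strictly decreasing in $t$, with a zero $\tau\in(t_0,L)$. This proves the lemma for $t\ne\tau$.

At $t=\tau$, both $a$ and $b$ are positive, and $T\pi^0a/A^2$ and $T\pi^1b/B^2$ have a common value $\mu>0$. Hence
\[
G_\tau''=\mu\Bigl(\frac{2a}{A}+\frac{2b}{B}-\frac{A''}{a}-\frac{B''}{b}\Bigr).
\]
It remains to show that this is negative. We prove that for $t_0<t<L$,
\begin{equation}
\label{EqKey}
\frac{2a(t)}{A}+\frac{2b(t)}{B}\;\le\;w(t)\;<\;\frac{A''}{a(t)}+\frac{B''}{b(t)}.
\end{equation}

\paragraph{The right-hand inequality.}
For $r<t<s$, discard the negative parts of the integrals for $a$ and $b$:
\begin{equation}
\label{EqAB}
a(t)\le(t-r)\int_r^t\frac{dz}{z^2}=\frac{(t-r)^2}{rt},\qquad
b(t)\le\int_t^s\Bigl(1-\frac tz\Bigr)dz\le\frac{(s-t)^2}{s}.
\end{equation}
Keeping only the first term of $A''$ and the second term of $B''$, we get $A''>t\,a(t)/q_1$ and $B''>b(t)/p_2$, as required.

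\paragraph{The left-hand inequality.}
Both sides are affine in $t$, so it suffices to check $t=L$ and $t=t_0$. At these points it reads
\begin{equation}
\label{EqEnds}
2a(L)\le A\,w(L)\qquad\text{and}\qquad 2b(t_0)\le B\,w(t_0).
\end{equation}
Exchanging the two hypotheses and the two cells replaces $(p_1,q_1,p_2,q_2)$ by $(q_2,p_2,q_1,p_1)$. It therefore turns $A$, $L$, $a(L)$, $w(L)$ into $B$, $1/t_0$, $b(t_0)/t_0$, $w(t_0)/t_0$. So we need only prove the first inequality in~\eqref{EqEnds}.

Merging the two cells would reduce $A$ by $F(s)$, where
\[
F(z)=p_1\log\frac{p_1}{q_1}-p_2\log z-(p_1+p_2)\log\frac{p_1+p_2}{q_1+zp_2}.
\]
What remains after merging is a sum of divergences, so $A\ge F(s)$. Since $F(r)=0$ and $F'(z)=(1/r-1/z)/w(z)$,
\[
A\ge\int_r^s\Bigl(\frac1r-\frac1z\Bigr)\frac{dz}{w(z)}.
\]
The weight $1/r-1/z$ on $[r,s]$ has total mass $k=\ell(L-r)/r$. The mean of $z$ under this weight is
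\[
\frac{(s-r)^2}{2rk}=\rho L,\qquad\text{where}\quad\rho=\frac{s-r}{2(L-r)}>1 .
\]
The function $1/w$ is convex, and $w(\rho L)\le\rho\,w(L)$. Jensen's inequality and~\eqref{EqAB} now give
\[
A\,w(L)\;\ge\;\frac{k\,w(L)}{w(\rho L)}\;\ge\;\frac k\rho\;=\;\frac{2(L-r)^2}{rL}\;\ge\;2a(L).
\]
This proves~\eqref{EqKey}. Hence $G_\tau'=0$ and $G_\tau''<0$, so at $t=\tau$ a small move in either direction decreases $G$. \qed

\begin{thebibliography}{99}

\bibitem{Carlson} B.~C. Carlson. The logarithmic mean. \emph{Amer. Math. Monthly}, 79:615--618, 1972.

\bibitem{Chernoff} H.~Chernoff. Sequential design of experiments. \emph{Ann. Math. Statist.}, 30:755--770, 1959.

\bibitem{FSP} M.~Fau{\ss}, M.~S. Stein, and H.~V. Poor. On optimal quantization in sequential detection. arXiv:2107.13412, 2021.

\bibitem{Lloyd} S.~P. Lloyd. Least squares quantization in PCM. \emph{IEEE Trans. Inform. Theory}, 28(2):129--137, 1982.

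\bibitem{Max} J.~Max. Quantizing for minimum distortion. \emph{IRE Trans. Inform. Theory}, 6(1):7--12, 1960.

\bibitem{Mei} Y.~Mei. Asymptotic optimality theory for decentralized sequential hypothesis testing in sensor networks. \emph{IEEE Trans. Inform. Theory}, 54(5):2072--2089, 2008.

\bibitem{NWJ} X.~Nguyen, M.~J. Wainwright, and M.~I. Jordan. On optimal quantization rules for some problems in sequential decentralized detection. \emph{IEEE Trans. Inform. Theory}, 54(7):3285--3295, 2008. Statement numbers refer to arXiv:math/0608556.

\bibitem{PT} H.~V. Poor and J.~B. Thomas. Applications of Ali-Silvey distance measures in the design of generalized quantizers for binary decision systems. \emph{IEEE Trans. Commun.}, 25(9):893--900, 1977.

\bibitem{SR} A.~Saha and A.~Ramdas. Optimal e-variables under constraints. arXiv:2604.21680, 2026.

\bibitem{Tsi} J.~N. Tsitsiklis. Extremal properties of likelihood-ratio quantizers. \emph{IEEE Trans. Commun.}, 41(4):550--558, 1993.

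\bibitem{VBP} V.~V. Veeravalli, T.~Ba\c{s}ar, and H.~V. Poor. Decentralized sequential detection with a fusion center performing the sequential test. \emph{IEEE Trans. Inform. Theory}, 39(2):433--442, 1993.

\bibitem{Wald} A.~Wald. \emph{Sequential Analysis}. Wiley, New York, 1947.

\bibitem{WM} Y.~Wang and Y.~Mei. Asymptotic optimality theory for decentralized sequential multihypothesis testing problems. arXiv:1011.0228, 2010.

\end{thebibliography}

\end{document}
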